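\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\dd{\,\mathrm d}
\newcommand\one{\mathbf 1}
\newcommand\XX{\mathbf X}
\newcommand\cK{\mathcal K}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\eps{\varepsilon}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Breaking Records in Succession}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

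\begin{abstract}
Fill proved that the number of records broken by a bivariate Pareto record set at time $n$ is asymptotically Geometric$(1/2)$. We show that the numbers broken by that record and the next $\ell-1$ records are at total variation distance of exact order $\min(1,\ell/\ln n)$ from independent Geometric variables. In every dimension $d\ge3$, with the corresponding limit law, the exact order is $\min(1,\sqrt\ell/\ln n)$. For $d=2$ we also prove the conjectured central limit theorem for the numbers of records that break $0,1,2,\dots$ records, and find its covariance matrix in closed form.
\end{abstract}

\maketitle

\section{Introduction and main results}

The limit law for the number of records broken by a single Pareto record is known \cite{F2,Fd}. This paper determines how many successive records behave like independent draws from that law. We follow the terminology of \cite{F2}.

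Fix $d\ge2$. Write $x\prec y$ (``$x$ precedes $y$'') if $x_i<y_i$ for all $i$. Let $\XX^{(1)},\XX^{(2)},\dots$ be independent and uniform on $U:=(0,1)^d$.

\begin{definition}
(a) For $j\le n$, the observation $\XX^{(j)}$ is a \emph{current record} at time $n$ if none of $\XX^{(1)},\dots,\XX^{(n)}$ precedes it. It is a \emph{record} if it is current at time $j$. Let $R_n$ be the number of records among the first $n$ observations.

(b) If $\XX^{(n)}$ is a record, let $K_n$ be the number of records that it \emph{breaks}, that is, the number current at time $n-1$ but not at time $n$. Otherwise let $K_n=-1$.

(c) Let $\kappa_m$ be the number of records broken by the $m$th record.
\end{definition}

Fill \cite[Theorem 1.1]{F2} proved that, when $d=2$, the law of $K_n$ given $K_n\ge0$ converges to $\mu_k=2^{-(k+1)}$, $k\ge0$. In \cite{Fd} he proved convergence in every dimension, to a law that we again call $\mu$. Naiman and Torcaso \cite{NT} found the Geometric$(1/2)$ law in a related univariate model. All of these theorems concern one record at a time. To treat $\ell$ records together, put
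\[
\Delta(n,\ell):=\dtv\Bigl(\mathcal L\bigl(\kappa_{R_n},\dots,\kappa_{R_n+\ell-1}\bigm|K_n\ge0\bigr),\ \mu^{\otimes\ell}\Bigr).
\]
Fill's theorems say that $\Delta(n,1)\to0$. Our main result gives the order of $\Delta(n,\ell)$ for all $n$ and $\ell$.

\begin{theorem}\label{T:main}
Let $\eps:=\ell/\ln n$ if $d=2$, and $\eps:=\sqrt\ell/\ln n$ if $d\ge3$. There are constants $c,C>0$, depending only on $d$, such that
\[
c\min(1,\eps)\le\Delta(n,\ell)\le C\min(1,\eps)\qquad\text{for all $n\ge2$ and $\ell\ge1$.}
\]
Moreover, $\Delta(n,\ell)\to1$ if $n\to\infty$ and $\eps\to\infty$.
\end{theorem}

The threshold persists when the block is located by counting records.

\begin{theorem}\label{T:rectime}
Let $\ell^*:=m^{1/2}$ if $d=2$, and $\ell^*:=m^{2/d}$ if $d\ge3$. As $m\to\infty$,
\[
\dtv\bigl(\mathcal L(\kappa_{m+1},\dots,\kappa_{m+\ell}),\mu^{\otimes\ell}\bigr)\to
\begin{cases}0&\text{if }\ell/\ell^*\to0,\\ 1&\text{if }\ell/\ell^*\to\infty.\end{cases}
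\]
\end{theorem}

In the plane, the long-run effect of the dependence can be computed exactly. Let $R_{n,k}:=\#\{i\le n:K_i=k\}$ and $\widetilde R_{m,k}:=\#\{i\le m:\kappa_i=k\}$. Put $\omega(k):=k^2-5k+2$.

\begin{theorem}\label{T:clt}
Let $d=2$. The following limits hold jointly for any finite set of indices $k\ge0$.

{\rm(a)} We have $\Cov(R_{n,j},R_{n,k})=(\frac12\Sigma_{jk}+o(1))(\ln n)^2$, where
\[
\Sigma_{jk}:=\mu_j\one(j=k)+\mu_j\mu_k\Bigl[\frac{\pi^2}3-\frac{(j-1)(k-1)}2-\frac{\omega(j)+\omega(k)}8\Bigr].
\]
The variables $(R_{n,k}-\E R_{n,k})/\ln n$ converge in law to a centered normal vector with covariances $\frac12\Sigma_{jk}$, and this vector is nondegenerate.

{\rm(b)} The variables $(\widetilde R_{m,k}-m\mu_k)/\sqrt m$ converge in law to a normal vector with means $-(k-1)\mu_k/\sqrt2$ and covariances
\[
\mu_j\one(j=k)-\mu_j\mu_k-\tfrac12(j-1)(k-1)\mu_j\mu_k .
\]
\end{theorem}

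Part (a) proves \cite[Conjecture 4.7]{F2}, along with the variance asymptotics and joint normality conjectured in \cite[Remark 4.8(b)]{F2}. It refutes two further suggestions in that remark. The limiting standard deviations are not proportional to $2^{-k}$, since $\Sigma_{kk}\sim\mu_k$. The counts are not all positively correlated, since $\Sigma_{3,5}<0$.

The covariances in (b) are those of the outdegree counts of a uniformly random plane tree (see \cite{Jan}). For the $100{,}000$ records of \cite[Table 1]{F2}, they give a standard deviation of about $112$ for the entry $k=0$. Independent draws would give $158$.

The proofs are organized as follows. Sections \ref{S:one} and \ref{S:rates} estimate the random rates at which records of each type are set. Section \ref{S:pairs} proves an exact identity for pairs of bivariate records. Section \ref{S:blocks} proves Theorems \ref{T:main} and \ref{T:rectime} by comparing the record process with a Poisson process in relative entropy. Section \ref{S:table} proves Theorem \ref{T:clt}.

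The Poisson description of $\mu$ is from \cite{Fd}. Local dependence among Pareto minima has been exploited in \cite{BDHT,BM}, and the use of intensities to bound variation distance is classical \cite{KLS}. For $d=2$ a direct bound of that kind gives only $\sqrt\eps$. We reach $\eps$ by applying it twice.

Throughout, $c$ and $C$ are positive constants that may depend on $d$ and on any fixed exponents or test functions. We write $|x|:=x_1\cdots x_d$ and $\mu(f):=\sum_k\mu_kf(k)$. Functions on $\{0,1,\dots\}$ are extended by $f(-1):=0$. Ties have probability zero and are ignored.

\section{The records broken by one point}\label{S:one}

\subsection{The Poisson model}
Let $\eta$ be a unit-rate Poisson process on $(0,\infty)^d\times(0,\infty)$. A point $(x,s)$ is an arrival at location $x$ at time $s$, and $\eta_t$ is the set of locations that have arrived by time $t$. The arrivals in $U$, taken in order, serve as our observations.

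Given a configuration $\xi$, call $x$ \emph{free} if no point of $\xi$ precedes it. The free points of $\xi$ itself are its \emph{minima}. Let $K(x,\xi)$ be the number of minima preceded by $x$ if $x$ is free, and $-1$ otherwise. For $x\in U$ put $K^\circ(x,\xi):=K(x,\xi\cap U)$. This counts only the minima in $U$, so it is the number of records broken by an observation at $x$.

For free $x$, let $B_i$ be the least $i$th coordinate among the points of $\xi$ whose other coordinates are all smaller than those of $x$. Put $b_i:=B_i/x_i$, and call $\prod_i(0,B_i)$ the \emph{box} of $x$. Every free point $y\succ x$ lies in the box. Call $y$ \emph{relevant to $x$} if both points are free and $y$ is in the box of $x$. Then
\begin{equation}\label{local}
\text{adding a point not relevant to $x$ changes neither $K(x,\xi)$ nor $K^\circ(x,\xi)$.}
\end{equation}
Indeed, a free point outside the box is incomparable with $x$ and precedes nothing in the box. Adding any point raises $K$ by at most $1$ and can only shrink the set of relevant points.

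Take $\xi=\eta_t$ and $w=w_x:=t|x|$. Then $x$ is free with probability $e^{-w}$. Given that it is, $b_i=1+E_i/w$, where the $E_i$ are independent standard exponentials. By diagonal scaling, the joint law of $K_w:=K(x,\eta_t)$ and $b=(b_i)$ depends only on $w$. Define $(W,\cK,b)$ by
\[
\P(W\in\mathrm dw,\ \cK=k,\ b\in\cdot)=\P(K_w=k,\ b\in\cdot)\dd w,\qquad k\ge0 .
\]
Thus $W$ is standard exponential. Fill \cite{Fd} proves that $\cK$ has law $\mu$, and that $\tau_k:=\P(\cK\ge k)$ satisfies
\begin{equation}\label{tails}
\exp(-Ck^{1/(d-1)})\le\tau_k\le C\exp(-ck^{(d-1)/(d^2+d-3)}).
\end{equation}

Now let $d=2$. Recall that the lower record values of an i.i.d.\ uniform sequence on $(0,B)$ form a Poisson process of intensity $\mathrm dy/y$ on $(0,B)$; see \cite{G} for the planar picture. Read the points of $(x_1,\infty)\times(0,B_2)$ from left to right. Then $K$ counts the lower records of their heights that exceed $x_2$. Hence
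\begin{equation}\label{poisson}
\text{given that $x$ is free and the points to its left, $K$ is Poisson$(\ln b_2)$.}
\end{equation}
Put $W':=Wb_2=W+E_2$ and $\Theta:=\ln b_2$. These are independent, with laws Gamma$(2)$ and standard exponential, and
\begin{equation}\label{joint}
W=W'e^{-\Theta},\qquad \mathcal L(\cK\mid W',\Theta)=\mathrm{Poisson}(\Theta).
\end{equation}

\subsection{Two integrals}
Put $h(w):=1+|\ln w|$ and
\[
g_c(x,y):=\exp\bigl[-cw_y-cw_x\max(1,y_1/x_1,\dots,y_d/x_d)\bigr].
\]
If $y$ is relevant to $x$, then a region of mean measure $w_y$ and a region of mean measure $w_x\max(1,\max_iy_i/x_i)$ are both empty. So
\begin{equation}\label{relevant}
\P(y\text{ is relevant to }x)\le g_{1/2}(x,y).
\end{equation}

\begin{lemma}\label{L:int}
For fixed $c>0$ and $0\le\alpha<1$, with integrals over $(0,\infty)^d$,
\[
t\!\int g_c\dd y\le Ce^{-cw_x/2}h(w_x)^{d-1},\qquad
t\!\int w_x^{-\alpha}g_c\dd x\le Ce^{-cw_y}h(w_y)^{d-1}.
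\]
\end{lemma}

\begin{proof}
Let $u_i:=\ln(y_i/x_i)$ and $\mathrm du:=\mathrm du_1\cdots\mathrm du_{d-1}$. Then $t\dd y=\mathrm dw_y\dd u$ for fixed $x$, and $t\dd x=\mathrm dw_x\dd u$ for fixed $y$. Given $w_x$ and $w_y$, the set $\{\max_iu_i\le r\}$ has measure $(rd-\ln(w_y/w_x))_+^{d-1}/(d-1)!$. With $E$ standard exponential,
\[
g_c\le e^{-cw_y-cw_x/2}\,\P\bigl(\max\nolimits_iu_i\le\ln(2E/(cw_x))\bigr).
\]
Hence $\int g_c\dd u\le Ce^{-cw_y-cw_x/2}h(w_x)^{d-1}h(w_y)^{d-1}$. Now integrate over $w_y$ or over $w_x$.
\end{proof}

Let $V(x)$ be $t$ times the volume of the set of points relevant to $x$. Minkowski's inequality, \eqref{relevant} and the lemma give, for each $q\ge1$,
\begin{equation}\label{V}
\|V(x)\|_q\le Ce^{-cw_x}h(w_x)^{d-1}.
\end{equation}

\subsection{Regularity of the limit law}
Relative entropy involves division by $\mu_k$, so we need lower bounds for the individual masses.

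\begin{lemma}\label{L:reg}
For each $\delta\in(0,1)$ we have $\tau_k\le C\mu_k^{1-\delta}$. Also $\tau_{k+1}\ge4^{1-d}\tau_k$.
\end{lemma}

\begin{proof}
This is clear for $d=2$, so let $d\ge3$. Regard the first coordinate of $\eta_1$ as time, which gives the $(d-1)$-dimensional model. In that model let $x':=(1,\dots,1)$, and let $z_0$ be the time at which $x'$ ceases to be free. Let $z_1>z_2>\cdots$ be the arrival times of free points $y\succ x'$, with $z_k:=0$ if there are fewer than $k$. Then $K((w,x'),\eta_1)\ge k$ exactly when $w<z_k$. Therefore
\begin{equation}\label{z}
\tau_k=\E z_k,\qquad\mu_k=\E(z_k-z_{k+1}),\qquad\P(K_w\ge k)\le\tau_k/w .
\end{equation}

The set of points relevant to $x'$ at time $s$ is a Markov jump process. Its jump rate is its volume $v(s)$, and each new state is determined by the old state and the relevant arrival. Fix $s>0$, and condition on the state at time $s$ and on the sequence of locations of later relevant arrivals. This determines whether $z_{k+1}>s$ and, if so, which jump occurs at $z_{k+1}$. The holding times remain exponential, with the successive volumes as rates. Since $z_k$ is a later jump time, letting $s\downarrow0$ gives
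\[
\mu_k\ge\E[1/v(z_{k+1});\,z_{k+1}>0].
\]
Put $V_s:=sv(s-)\ge sv(s)$. By H\"older's inequality, and because the $z_j$ occur at rate at most $v(s-)$,
\[
\tau_{k+1}\le\mu_k^{1-\delta}\Bigl(\E\sum_{j\ge1}z_jV_{z_j}^{1/\delta-1}\Bigr)^\delta
\le\mu_k^{1-\delta}\Bigl(\int_0^\infty\E V_s^{1/\delta}\dd s\Bigr)^\delta .
\]
The integral is finite by \eqref{V} in dimension $d-1$. As $\tau_k=\mu_k+\tau_{k+1}$, the first claim follows.

The point arriving at time $z_0$ is free, uniform on $(0,1)^{d-1}$, and independent of the $z_j$. With probability $2^{1-d}$ it is preceded by $x'/2$. In that case the times $z'_j$ defined from $x'/2$ satisfy $z'_{k+1}\ge z_k$. By scaling, $\E z'_{k+1}=2^{d-1}\tau_{k+1}$, and the second claim follows.
\end{proof}

\begin{lemma}\label{L:env}
Let $\Lambda(k):=\max_{0\le j\le k+2}\mu_j^{-1/2}$ for $k\ge0$. There are $q>2$ and $\alpha<1$ such that $\|\Lambda(K_w)\|_q\le C(1+w^{-\alpha})$. If $d=2$, one may take $q=5$.
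\end{lemma}

\begin{proof}
Since $K_w$ is stochastically decreasing in $w$, we may assume $w\le1$. For $d=2$, \eqref{poisson} gives $\E\Lambda(K_w)^5\le C\E(1+E_2/w)^{\nu}\le Cw^{-\nu}$, where $\nu=2^{5/2}-1<5$.

Let $d\ge3$ and $t=1$. Group the dyadic cells $Q=\prod_i[2^{j_i},2^{j_i+1})$ into chains $\{2^jQ:j\in\mathbb Z\}$. Different chains are independent, and only the first occupied cell of a chain can contain minima. Let $Y$ be the number of points in that cell. Summing over the volumes $v$ of the cells in the chain, which form a geometric progression, we get
\[
\E e^{\lambda Y}\le\sum_ve^{-2^{-d}v}e^{-v}\bigl(e^{ve^\lambda}-1\bigr)\le C
\]
for a small fixed $\lambda>0$. The region $\prod_i(x_i,2^rx_i)$ meets at most $d(r+1)^{d-1}$ chains. According as some $b_i$ exceeds $2^r$ or not,
\[
\P(K_w\ge k)\le d\exp(-2^rw)+\exp\bigl(C(r+1)^{d-1}-\lambda k\bigr).
\]
Taking $r=\lfloor ck^{1/(d-1)}\rfloor$ shows that $\P(K_w\ge k)\le Ce^{-ck}$ for $k\ge k_0:=\lceil Ch(w)^{d-1}\rceil$.

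Given $\delta>0$, Lemma \ref{L:reg} provides $q>2$ with $\Lambda(k)^q\le C\tau_k^{-1-\delta}$. By \eqref{z} and \eqref{tails},
\[
\E\Lambda(K_w)^q\le Cw^{-1}k_0\tau_{k_0}^{-\delta}+C\sum_{k\ge k_0}e^{-ck}\tau_k^{-1-\delta}\le Cw^{-3/2}
\]
if $\delta$ is small enough. So $\alpha=3/4$ works.
\end{proof}

\section{The rates at which records are set}\label{S:rates}

For $t\ge3$ write $L:=\ln t$ and $N=N(t):=L^{d-1}/(d-1)!$. We shall use the change of variables
\begin{equation}\label{cube}
t\int_UF(t|x|)\dd x=\int_0^tF(w)\frac{(\ln(t/w))^{d-1}}{(d-1)!}\dd w .
\end{equation}
Let $D_y\Phi$ be the change in $\Phi=\Phi(\eta_t)$ when $y$ is added. The Poincar\'e inequality \cite[Theorem 18.7]{LP} states that $\Var\Phi\le t\int\E(D_y\Phi)^2\dd y$ for square-integrable $\Phi$.

\begin{lemma}\label{L:fluct}
Let $\varphi(x,\xi)$, $x\in U$, take values in a separable Hilbert space. Suppose that it depends only on $x$ and $\xi\cap U$, and is unchanged by adding a point not relevant to $x$. Suppose also that the norms of $\varphi(x,\eta_t)$ and of every $\varphi(x,\eta_t\cup\{y\})$ are at most $M_x$, where $\|M_x\|_q\le C(1+w_x^{-\alpha})$ and $\alpha<1$. Then $\Phi:=t\int_U\varphi(x,\eta_t)\dd x$ satisfies, for $2\le p<q$,
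\[
t\int\E\|D_y\Phi\|^2\dd y\le CN,\qquad\|\Phi-\E\Phi\|_p\le C\sqrt N .
\]
\end{lemma}

\begin{proof}
Minkowski's inequality shows that $\|\Phi\|_q<\infty$. Together with H\"older's inequality, \eqref{relevant} and Lemma \ref{L:int}, it gives
\[
\|D_y\Phi\|_p\le2t\int_U\|M_x\|_q\,g_{1/2}(x,y)^{1/p-1/q}\dd x\le Ce^{-cw_y}h(w_y)^{d-1}.
\]
Also $D_y\Phi=0$ for $y\notin U$. By \eqref{cube}, $t\int\|D_y\Phi\|_p^j\dd y\le CN$ for $j=2$ and $j=p$.

Put $X:=\Phi-\E\Phi$. The Poincar\'e inequality, applied to each coordinate, settles $p=2$. For $p>2$ apply it to $\|X\|^{p/2}$, whose increment is at most $C(\|X\|^{p/2-1}\|D_y\Phi\|+\|D_y\Phi\|^{p/2})$ in absolute value. This gives
\[
\|X\|_p^p\le\|X\|_{p/2}^p+CN\|X\|_p^{p-2}+CN .
\]
So the bound for $\max(2,p/2)$ implies the bound for $p$, and induction finishes the proof.
\end{proof}

From now on, a sequence $v=(v_k)_{k\ge0}$ has norm $\|v\|:=(\sum_kv_k^2/\mu_k)^{1/2}$. We write $\ip vf:=\sum_kv_kf(k)$, so that $|\ip vf|\le\|v\|\,\mu(f^2)^{1/2}$. Let $e_k$ be the $k$th coordinate vector, with $e_{-1}:=0$, and define
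\[
a(t):=t\int_Ue_{K^\circ(x,\eta_t)}\dd x .
\]
Its $k$th entry is the conditional rate, per unit of $\ln t$, of records that break $k$ records.

\begin{proposition}\label{P:rates}
{\rm(a)} We have $\|\E a(t)-N\mu\|\le CN/L$. There is a bounded $f_*$ with $\mu(f_*)=0$ such that $\ip{\E a(t)}{f_*}\ge cN/L$ for large $t$.

{\rm(b)} We have $\|a(t)-\E a(t)\|_p\le C\sqrt N$ for some $p>2$, and for $p=9/2$ if $d=2$. For bounded $f$, we have $\|\ip{a(t)-\E a(t)}f\|_p\le C\sqrt N$ for every $p<\infty$.

{\rm(c)} If $d=2$ and $0\le s\le1$, then $\E\|a(te^s)-a(t)\|^2\le C(sL+1)$.
\end{proposition}

\begin{proof}
(a) Parametrize $x\in U$ by $w$ and $u_i=-\ln x_i$. For fixed $w$, the vector $u$ ranges over a simplex of measure
\[
(L-\ln w)_+^{d-1}/(d-1)!=N+O(L^{d-2}h(w)^{d-1}).
\]
Rescale so that $x$ and the configuration do not depend on $u$. Then $K^\circ\le K$, with equality unless $u_i<\ln b_i$ for some $i$. The exceptional $u$ have measure at most $C(Lh(w))^{d-2}\sum_i\ln b_i$. Therefore
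\[
|\E a_k(t)-N\mu_k|\le CL^{d-2}\,\E\Bigl[h(W)^{d-1}\Bigl(1+\sum_i\ln b_i\Bigr);\,\cK\ge k\Bigr].
\]
All moments of $h(W)$ and $\ln b_i$ are finite. By H\"older's inequality and Lemma \ref{L:reg}, the expectation is at most $C\tau_k^{9/10}\le C\mu_k^{3/4}$. Since $\sum_k\mu_k^{1/2}<\infty$ by \eqref{tails}, the first claim follows.

Let $r(t)$ be the number of minima of $\eta_t$ in $U$. Its mean is \eqref{cube} with $F(w)=e^{-w}$, and adding a free $y\in U$ changes it by $1-K^\circ(y,\eta_t)$. With $f_0(k):=1-k$, it follows that
\[
\ip{\E a(t)}{f_0}=t\frac{\mathrm d}{\mathrm dt}\E r(t)\sim(d-1)N/L .
\]
By the first claim, $\mu(f_0)=0$, and any bounded centered $f_*$ close enough to $f_0$ in $L^2(\mu)$ has the required property.

(b) Apply Lemma \ref{L:fluct}, using \eqref{local}. For the first claim take $M_x=\Lambda(K(x,\eta_t))$ and use Lemma \ref{L:env}. For the second take $M_x=\sup|f|$.

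(c) Let $F(t):=a(t)/t$, $G(t):=\int_UD_yF(t)\dd y$ and $t':=te^s$. Then $F(t')-F(t)-\int_t^{t'}G(v)\dd v$ is a martingale increment. By Lemma \ref{L:fluct}, its mean squared norm is
\[
\int_t^{t'}\!\!\int_U\E\|D_yF(v)\|^2\dd y\dd v\le CsL/t^2 .
\]
That lemma also applies to $t^2G(t)$, with $\varphi(x,\xi)=t\int_UD_ye_{K^\circ(x,\xi)}\dd y$. Indeed, an irrelevant point stays irrelevant after $y$ is added. Moreover, $M_x=2V(x)\Lambda(K(x,\eta_t))$ is admissible with $q=3$, by \eqref{V} and Lemma \ref{L:env}. Hence $\|G(t)-\E G(t)\|_2\le C\sqrt L/t^2$.

Writing a bar for centering, we obtain $t'\|\bar F(t')-\bar F(t)\|_2\le C\sqrt{sL}$. Finally,
\[
a(t')-a(t)=t'[\bar F(t')-\bar F(t)]+(e^s-1)\bar a(t)+[\E a(t')-\E a(t)],
\]
and (b) and (a) bound the last two terms.
\end{proof}

The Poincar\'e inequality also gives $\Var r(t)\le\ip{\E a(t)}{f_0^2}\le CN$. Since $\E r(t)=N+O(N/L)$, we have
\begin{equation}\label{r}
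\|r(t)-N(t)\|_2\le C\sqrt{N(t)}\qquad\text{if }d\le3 .
\end{equation}

\section{Pairs of bivariate records}\label{S:pairs}

In this section $d=2$. Put
\[
\beta(f):=\sum_k(k-1)\mu_kf(k),\qquad\psi(\lambda):=\frac12\Bigl(e^{-\lambda}+\frac{1-e^{-\lambda}}\lambda\Bigr).
\]
The next identity says that a record tilts the law for later records in the single direction $(k-1)\mu_k$, whatever the delay.

\begin{proposition}\label{P:pair}
Let $f$ and $g$ be bounded, with $\mu(g)=0$. For $x\in(0,Y)^2$ and $0<s<u$,
\begin{align}
\int_{(0,Y)^2}\E g(K(y,\eta_u))\dd y&=\beta(g)\,\frac{1-e^{-uY^2}}{2u},\label{single}\\
\int_{(0,Y)^2}\E\bigl[f(K(x,\eta_s))\,g(K(y,\eta_u\cup\{x\}))\bigr]\dd y
&=\beta(g)\,|x|\,\psi((u-s)|x|)\,\E f(K(x,\eta_s)).\label{pair}
\end{align}
\end{proposition}

\begin{proof}
We use the following fact. Take an i.i.d.\ uniform sequence on $(0,B)$ and an independent uniform point $v$ of $(0,z)$, where $z\le B$. The number of lower records in $(v,z)$ is Poisson with a standard exponential mean, so it has law $\mu$.

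Let $\mathcal R:=(0,x_1)\times(0,x_2)$. Condition on all of $\eta$ except the values of the first coordinates that are less than $x_1$ and of the second coordinates that are less than $x_2$. Those values remain independent and uniform. The conditioning determines $K(x,\eta_s)$ and the number $m$ of points of $\eta_u$ in $\mathcal R$. We compute the conditional mean of $\int g(K(y,\eta_u\cup\{x\}))\dd y$.

Fix a height $y_2>x_2$. Let $z\le x_1$ be the least first coordinate among the points of $\eta_u\cup\{x\}$ below that height. Then $y$ is free exactly when $y_1<z$. In that case $K$ counts the lower records in $(y_1,z)$ among the first coordinates of the points in $(0,x_1)\times(y_2,\infty)$, read upward. Given $z$, the integral over $y_1$ therefore has mean $z\mu(g)=0$. By symmetry, the region $y_1>x_1$ also contributes nothing. Only $y\in\mathcal R$ remains.

Suppose $m\ge1$. Then $x$ is not free and may be deleted. Condition also on the heights of the points in $\mathcal R$, and let $\zeta$ be the least of them. Heights $y_2>\zeta$ contribute nothing, by the argument just given.

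For $y$ uniform on $(0,x_1)\times(0,\zeta)$ we have $K=G_1+G_2$. Here $G_1$ counts the minima with first coordinate in $(y_1,x_1)$, and $G_2$ counts those with second coordinate in $(y_2,\zeta)$. They depend on disjoint sets of the remaining uniform variables, and each has law $\mu$. Thus $\P(K=k)=(k+1)\mu_k/2$ and $\E g(K)=\beta(g)/2$. Since $\E\zeta=x_2/(m+1)$, the contribution is $\beta(g)|x|/(2(m+1))$.

Suppose $m=0$. For $y$ uniform on $\mathcal R$ we now have $K=1+G_1+G_2$, which equals $k$ with probability $k\mu_k$. The contribution is $\beta(g)|x|$.

Given $\eta_s$, on the event that $x$ is free, $m$ is Poisson with mean $\lambda=(u-s)|x|$. Since $\E(m+1)^{-1}=(1-e^{-\lambda})/\lambda$, we obtain \eqref{pair}. For \eqref{single}, repeat the computation on $\mathcal R=(0,Y)^2$ without adding the corner point. The contribution is then $\beta(g)Y^2/(2(m+1))$ for every $m\ge0$.
\end{proof}

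\begin{corollary}\label{C:pair}
Let $f(k):=\one(k=0)-\frac12$ for $k\ge0$. Give each arrival $(x,s)$ in $U\times(t,te^\sigma]$ the score $f(K(x,\eta_{s-}))$. As $t\to\infty$ and $\sigma\to0$, the sum of the products of scores over unordered pairs of distinct arrivals has mean $-(1+o(1))L\sigma^2/24$.
\end{corollary}

\begin{proof}
Use the Mecke formula \cite[Theorem 4.4]{LP}, \eqref{pair} and \eqref{cube}, and substitute $u=s(1+v)$. The mean equals
\[
\beta(f)\int_t^{te^\sigma}\frac{\mathrm ds}s\int_0^{te^\sigma/s-1}\E\bigl[f(\cK)\,W\psi(vW)\,(\ln(s/W))_+\bigr]\dd v .
\]
Since $|\psi(\lambda)-1|\le\lambda$, the expectation is $L\,\E[Wf(\cK)]+O(1+\sigma L)$. Finally $\beta(f)=-\frac12$, and \eqref{joint} gives $\E[Wf(\cK)]=2\E e^{-2\Theta}-\frac12=\frac16$.
\end{proof}

\section{The law of a block of records}\label{S:blocks}

\subsection{Comparison with a Poisson process}
Fix a large $t$, with $L$ and $N$ as before, and measure time logarithmically from $t$. Put $a_s:=a(te^s)$, and let $\cF_s$ be the history of $\eta$ up to time $te^s$. Let $\Pi$ have a point at $s>0$ with mark $k$ whenever a record set at time $te^s$ breaks $k$ records. Its $(\cF_s)$-intensity is $a_{s-}$. Let $\Q$ be the law of a rate-$N$ Poisson process with independent marks of law $\mu$.

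To account for conditioning on a record, put $Z:=\ip{a_0}1/\E\ip{a_0}1$ and $\mathrm d\P':=Z\dd\P$. Since $Z$ is $\cF_0$-measurable, $\Pi$ has the same intensity under $\P'$. By Proposition \ref{P:rates},
\begin{equation}\label{Z}
\|Z-1\|_p\le CN^{-1/2}\qquad\text{for every }p<\infty .
\end{equation}

\begin{lemma}\label{L:depoi}
Let $t=n$. The $\P'$-law of the first $\ell$ marks of $\Pi$ is within total variation distance $Cn^{-1/6}$ of the conditional law in the definition of $\Delta(n,\ell)$, uniformly in $\ell$.
\end{lemma}

\begin{proof}
For a set $\xi$ of current records, let $A(\xi)$ be the free volume in $U$, and let $\nu_\xi$ be the law of the numbers broken by the next $\ell$ records. Both laws have the form $\E[A(\xi)\nu_\xi]/\E A(\xi)$. In one, $\xi$ is taken after $n-1$ observations. In the other, it is taken after an independent Poisson$(n)$ number of observations.

Since $\P(K_i\ge0)\sim N(i)/i$, the two sets differ with probability $O(n^{-1/3})$. In both cases $\E A(\xi)\sim N/n$, and $\|A(\xi)\|_2=O(N/n)$ by Minkowski's inequality and \eqref{cube}. The Cauchy--Schwarz inequality completes the proof.
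\end{proof}

We use the following standard consequence of the likelihood formula for marked point processes \cite{Jac,Bre}. Suppose that $\Pi$ has finite mean size on $[0,\sigma]$ and intensity $a_{s-}$ in some filtration. Let $\cG_s$ be the history of $\Pi$ itself, and put $\hat a_s:=\E(a_s\mid\cG_s)$. Then the relative entropy of $\Pi$ on $[0,\sigma]$ with respect to $\Q$ is
\begin{equation}\label{entropy}
\E\int_0^\sigma\sum_k\Bigl[\hat a_{s,k}\ln\frac{\hat a_{s,k}}{N\mu_k}-\hat a_{s,k}+N\mu_k\Bigr]\dd s
\ \le\ \frac1N\int_0^\sigma\E\|\hat a_s-N\mu\|^2\dd s .
\end{equation}
The inequality follows from $x\ln x-x+1\le(x-1)^2$. By Jensen's inequality, it remains true with $a_s$ in place of $\hat a_s$ on the right.

The squared Hellinger distance $H^2(P,Q):=\int(\sqrt{\mathrm dP}-\sqrt{\mathrm dQ})^2$ is at most the relative entropy. By Cauchy--Schwarz, for an event $A$ and a function $\phi$,
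\begin{equation}\label{hell}
|P-Q|(A)\le H^2+2H\sqrt{Q(A)},\qquad|P\phi-Q\phi|\le H\sqrt{2P\phi^2+2Q\phi^2}.
\end{equation}

\begin{proposition}\label{P:entropy}
For $0<\sigma\le1$, the relative entropy of the $\P'$-law of $\Pi$ on $[0,\sigma]$ with respect to $\Q$ is at most $C(\sigma^2+\sigma/L)$ if $d=2$, and at most $C\sigma N/L^2$ if $d\ge3$.
\end{proposition}

\begin{proof}
Proposition \ref{P:rates}, \eqref{Z} and H\"older's inequality give
\[
\E'\|a_s-N\mu\|^2\le C(N+N^2/L^2),\qquad0\le s\le1 .
\]
For $d\ge3$ we have $N\ge cL^2$, so \eqref{entropy} finishes the proof.

Let $d=2$, so that $N=L$. The same results give, for $0\le s\le1$,
\begin{equation}\label{three}
\E'\|a_s-L\mu\|^4\le CL^2,\quad\|\E'a_0-L\mu\|\le C,\quad\E'\|a_s-a_0\|^2\le C(sL+1).
\end{equation}
For the second bound, use $\|\E'a_0-\E a_0\|\le\|Z-1\|_2\|a_0-\E a_0\|_2$. For the third, note that the event $\{Z>2\}$ contributes at most $2\|Z-1\|_4^2\|a_s-a_0\|_4^2\le C$.

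It remains to show that $\Pi$ reveals little about $X:=a_0-\E'a_0$. Put
\[
Y:=L^{-1}\int_0^\sigma\E'(\|a_s-L\mu\|^2\mid\cF_0)\dd s,
\]
so that $\E'Y^2\le C\sigma^2$. Let $p_0$ be the conditional $\Q$-density of $\Pi$ on $[0,\sigma]$ given $\cF_0$. Let $\E_0$ denote averaging over the initial state under $\P'$, with the path of $\Pi$ held fixed. Then $p:=\E_0p_0$ is the unconditional density. Applying \eqref{entropy} conditionally and unconditionally gives $H^2(p_0,p)\le2Y+2\E'Y$.

By Bayes' formula, $\E'(X\mid\cG_\sigma)=\E_0[X(p_0-p)]/p$. Since $\E_0(\sqrt{p_0}+\sqrt p)^2\le4p$, the Cauchy--Schwarz inequality gives
\[
\|\E'(X\mid\cG_\sigma)\|^2\le\frac4p\,\E_0\bigl[\|X\|^2(\sqrt{p_0}-\sqrt p)^2\bigr].
\]
Integrating against $p\dd\Q$, we get
\[
\E'\|\E'(X\mid\cG_\sigma)\|^2\le8\,\E'\bigl[\|X\|^2(Y+\E'Y)\bigr]\le C\sigma L .
\]
Now write $a_s-L\mu=(a_s-a_0)+X+(\E'a_0-L\mu)$ and condition on $\cG_s$. With \eqref{three}, this yields $\E'\|\hat a_s-L\mu\|^2\le C(\sigma L+1)$ for $s\le\sigma$. A second application of \eqref{entropy} completes the proof.
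\end{proof}

\subsection{The upper bound in Theorem \ref{T:main}}
Take $t=n$ and $\sigma:=\ell/N$. We may assume that $\eps$ is small. Then $n$ is large and $\sigma\le C\eps$. Put $I:=\lceil8\ln(1/\eps)\rceil$, so that $2I\sigma\le1$. Let $H_i$ be the Hellinger distance between $\P'$ and $\Q$ for the process on $[0,2i\sigma]$. By Proposition \ref{P:entropy}, $H_i\le Ci\eps$ for $i\le I$.

Let $\theta$ be the position of the $\ell$th point of $\Pi$. Chernoff's bound gives $\Q(\theta>2i\sigma)\le e^{-i\ell/4}$. Let $\phi$ be a function of the first $\ell$ marks with $|\phi|\le1$. Apply \eqref{hell} to the events $\{2(i-1)\sigma<\theta\le2i\sigma\}$ and to $\{\theta>2I\sigma\}$. This gives
\begin{align}
\bigl|\E'[\phi;\theta>2\sigma]-\E_\Q[\phi;\theta>2\sigma]\bigr|
&\le\sum_{i=2}^I\bigl(H_i^2+2H_ie^{-(i-1)\ell/8}\bigr)+C(H_I^2+\eps^2)\notag\\
&\le C\eps\bigl(e^{-\ell/8}+\eps I^3\bigr).\label{late}
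\end{align}
The event $\{\theta\le2\sigma\}$ contributes at most $2H_1\le C\eps$. Since $n^{-1/6}\le C\eps$, Lemma \ref{L:depoi} yields $\Delta(n,\ell)\le C\eps$. \qed

\subsection{The lower bound in Theorem \ref{T:main}}
Keep the same notation, and suppose first that $\ell$ is large and $\eps$ is small. Let $f$ be as in Corollary \ref{C:pair} if $d=2$, and let $f=f_*$ if $d\ge3$. Write $k_1,k_2,\dots$ for the marks of $\Pi$, and define
\[
\Psi_j:=\frac1\ell\sum_{i<i'\le j}f(k_i)f(k_{i'})\quad(d=2),\qquad
\Psi_j:=\frac1{\sqrt\ell}\sum_{i\le j}f(k_i)\quad(d\ge3).
\]
Let $J$ be the number of points in $[0,\sigma]$, and let $S_s$ be the sum of $f$ over the marks in $[0,s]$.

The compensated versions of these sums are martingales with bounded jumps. Their predictable quadratic variations are $O(\ell)$ in every $L^p$, by Proposition \ref{P:rates}. The compensator of $S$ is $O(\sigma\sqrt N+\sigma N/L)=O(\sqrt\ell)$ in every $L^p$. The Burkholder--Rosenthal inequality therefore gives $\|J\|_p\le C\ell$ and $\|S_s\|_p\le C\sqrt\ell$ for $s\le\sigma$. These bounds hold also under $\P'$, by \eqref{Z}, and under $\Q$. In particular, $\Psi_J$ is bounded in $L^4(\P')$ and in $L^4(\Q)$.

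\emph{Step 1: the means differ.} Clearly $\E_\Q\Psi_J=0$. We claim that
\begin{equation}\label{signal}
|\E'\Psi_J|\ge c_1\eps
\end{equation}
for a constant $c_1>0$. If $d\ge3$, then Proposition \ref{P:rates} and \eqref{Z} give
\[
\E'S_\sigma=\int_0^\sigma\E[Z\ip{a_s}f]\dd s\ge\sigma(cN/L-C),
\]
which proves the claim.

If $d=2$, then $\sigma=\eps$, and $\|\ip{a_s}f\|_p\le C\sqrt L$ for every $p$. We have
\[
\ell\,\E'\Psi_J=\E'\int_0^\sigma S_{s-}\dd S_s=\int_0^\sigma\E[ZS_s\ip{a_s}f]\dd s .
\]
Replacing $Z$ by $1$ changes this by $O(\sigma\sqrt\ell)$. Let $\widetilde S$ be defined like $S$, with $K$ in place of $K^\circ$, and put $\delta_s:=S_s-\widetilde S_s$.

The process $\delta$ jumps only when the box of a new record extends outside $U$. Such a record has the smallest value so far in one coordinate among the observations. These events have an intensity that is bounded in $L^2$, because $te^s$ times each coordinate minimum is stochastically dominated by a standard exponential. Hence $\|\delta_s\|_2\le C\sqrt\sigma$. Passing to compensators,
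\[
\E\!\int_0^\sigma\! S_{s-}\dd S_s-\E\!\int_0^\sigma\!\widetilde S_{s-}\dd\widetilde S_s
=\E\!\int_0^\sigma\!\delta_{s-}\dd S_s+\E\!\int_0^\sigma\!\widetilde S_{s-}\dd\delta_s=O(\sigma\sqrt\ell).
\]
Corollary \ref{C:pair} now gives $\E'\Psi_J=-(1+o(1))\eps/24$ as $\ell\to\infty$ and $\eps\to0$. This proves \eqref{signal}.

\emph{Step 2: a bounded test of the first $\ell$ marks.} Let $\phi$ be $\Psi_\ell$ truncated to $[-M,M]$, where $M\ge1$, and put $\chi:=\Psi_J-\phi\one(\theta\le2\sigma)$. Under $\Q$, the variable $J$ is Poisson$(\ell)$ and independent of the marks. Orthogonality gives $\E_\Q(\Psi_J-\Psi_\ell)^2\le C\ell^{-1/2}$. Also $\E_\Q\Psi_\ell^4\le C$. Thus
\[
\E_\Q\chi^2\le C(\ell^{-1/2}+M^{-2}+M^2e^{-\ell/4}).
\]
Since $\chi$ depends only on the process on $[0,2\sigma]$, we may apply \eqref{hell} with $H_1\le C\eps$, first to $\chi^2$ and then to $\chi$. We obtain
\[
|\E'\chi-\E_\Q\chi|\le C\eps\,(\E_\Q\chi^2+M^2\eps)^{1/2}.
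\]
Choose $M$ large, then $\ell_0$ large, then $\eps_0$ small. For $\ell\ge\ell_0$ and $\eps\le\eps_0$, both this bound and $M$ times \eqref{late} are at most $c_1\eps/4$. By \eqref{signal}, $|\E'\phi-\E_\Q\phi|\ge c_1\eps/2$. Lemma \ref{L:depoi} gives $\Delta(n,\ell)\ge c\eps$ in this range.

\emph{Step 3: the remaining cases.} The distance $\Delta(n,\ell)$ is nondecreasing in $\ell$. Under $\P'$ the first mark has law $\E a_0/\ip{\E a_0}1$, so Proposition \ref{P:rates}(a) gives $\Delta(n,1)\ge c/L$ for large $n$. This covers $\ell<\ell_0$. If $\eps>\eps_0$ and $n$ is large, compare with the largest block length for which $\eps\le\eps_0$. For the finitely many remaining $n$, use $\Delta(n,\ell)\ge\tau_n>0$, which holds because $K_n<n$. \qed

\subsection{Records-time and long blocks}\label{S:rectime}
We now prove Theorem \ref{T:rectime} and the last assertion of Theorem \ref{T:main}. Take $t=\lfloor\exp((d!\,m)^{1/d})\rfloor$, allow negative $s$, and let the $m$th record be set at time $te^T$. It is known \cite[Theorem 4.1]{FN} that
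\[
\E R_n=(\ln n)^d/d!+O((\ln n)^{d-1}),\qquad\Var R_n=O((\ln n)^d).
\]
By Chebyshev's inequality, $T$ is tight as $m\to\infty$. We work on the event $\{|T|\le A\}\in\cF_T$, with $A$ large and fixed, and let $A\to\infty$ at the end. Again put $\sigma=\ell/N$.

\emph{Short blocks.} Suppose $\ell/\ell^*\to0$. Then $\sigma\to0$ and $\ell/L^2\to0$. By monotonicity we may assume $\ell\to\infty$. With $p>2$ from Proposition \ref{P:rates}(b), H\"older's inequality gives
\begin{equation}\label{window}
\int_T^{T+2\sigma}\|a_s-\E a_s\|^2\dd s\le(2\sigma)^{1-2/p}\Bigl(\int_{-A}^{A+1}\|a_s-\E a_s\|^p\dd s\Bigr)^{2/p}.
\end{equation}
The right side has mean $O(\sigma^{1-2/p}N)$. By \eqref{entropy}, the process on $(T,T+2\sigma]$, shifted to start at $0$ and conditioned on $|T|\le A$, has relative entropy $O(\sigma^{1-2/p}+\ell/L^2)=o(1)$ with respect to $\Q$. Under $\Q$ this window contains at least $\ell$ points with probability tending to $1$. So the distance tends to $0$.

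\emph{Long blocks, $d\le3$.} By monotonicity it suffices to take $\ell=\lfloor\lambda N\rfloor$, let $m\to\infty$, and then let $\lambda\to\infty$. Consider the window $[-A,A+2\lambda]$, with $\lambda\ge A$. By Proposition \ref{P:rates} and Doob's inequality, the number of records in $[s,s']$ is $N(s'-s)+o_\P(N)$, uniformly over this window.

Call a record at $s$ \emph{bad} if, just before it, $|r-N(te^s)|>\lambda^{1/4}\sqrt N$. By \eqref{r}, Cauchy--Schwarz and $\|\ip{a_s}1\|_2\le CN$, the expected number of bad records in the window is $O(\lambda^{3/4}N)$.

Choose a pair $i<j$ uniformly from $\{1,\dots,\ell\}$. The sum of $1-\kappa$ over consecutive records is the change in $r$. Also $N(te^{s'})-N(te^s)=(d-1)(s'-s)N/L+o(\sqrt N)$ in the window. So, outside an event of probability $O(\lambda^{-1/4})+o(1)$,
\[
\Bigl|\sum_{i\le u<j}(1-\kappa_{m+u})-\frac{(d-1)(j-i)}L\Bigr|\le3\lambda^{1/4}\sqrt N .
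\]
Under $\mu^{\otimes\ell}$ the sum has standard deviation of order $\sqrt{j-i}$. By the central limit theorem, the probability of this inequality then tends to $0$ as $m\to\infty$ and $\lambda\to\infty$. So the distance tends to $1$.

\emph{Long blocks, $d\ge4$.} Take $\ell=\lfloor\lambda L^2\rfloor$, so that $\sigma\to0$. By \eqref{window} and Cauchy--Schwarz, $\int_T^{T+2\sigma}\|a_s-\E a_s\|\dd s=o_\P(\sqrt\ell)$. Hence the block ends between $T+\sigma/2$ and $T+2\sigma$ with probability tending to $1$. The sum of $f_*$ over the block, minus its compensator, has second moment at most $C\ell$. By Proposition \ref{P:rates}(a),
\[
\ell^{-1/2}\sum_{u\le\ell}f_*(\kappa_{m+u})\ge c\sqrt\lambda-O_\P(1),
\]
where the limiting bound on the last term does not depend on $\lambda$. Under $\mu^{\otimes\ell}$ the left side has bounded second moment. So again the distance tends to $1$.

This proves Theorem \ref{T:rectime}. The long-block arguments apply equally with $t=n$ and $T=0$. Since $\E|Z-1|\to0$, Lemma \ref{L:depoi} then gives the last assertion of Theorem \ref{T:main}. \qed

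\section{Fluctuations of the bivariate counts}\label{S:table}

Let $d=2$, and let $f\ne0$ be bounded. Define
\begin{equation}\label{Sigma}
\Sigma(f):=\sum_{j,k}\Sigma_{jk}f(j)f(k)=\mu(f^2)+\frac{\pi^2}3\mu(f)^2-\frac12\beta(f)^2-\frac14\mu(f)\mu(\omega f).
\end{equation}
The first four moments of $\mu$ are $1,3,13,75$, so $1$, $(k-1)/\sqrt2$ and $\omega/4$ are orthonormal in $L^2(\mu)$. If $f$ has coefficients $\phi_0,\phi_1,\phi_2$ on these and remainder $f^\perp$, then
\[
\Sigma(f)=(1+\pi^2/3)\phi_0^2-\phi_0\phi_2+\phi_2^2+\mu((f^\perp)^2).
\]
This is positive, because $f$ is not a multiple of $k-1$.

We show that $R_n(f):=\sum_{i\le n}f(K_i)$ is asymptotically normal, with variance asymptotic to $\frac12\Sigma(f)(\ln n)^2$. Theorem \ref{T:clt}(a) then follows by polarization and the Cram\'er--Wold device.

\subsection{Reduction to a stationary field}
For $v\in\mathbb Z^2$ let $Q_v:=\prod_i[e^{-v_i-1},e^{-v_i})$ and
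\[
X_v:=\sum_{(x,s)\in\eta,\ x\in Q_v}f(K(x,\eta_{s-})).
\]
Map the restriction of $\eta$ to $Q_v\times(0,\infty)$ onto $Q_0\times(0,\infty)$ by a volume-preserving diagonal map. The resulting configurations $\xi_v$ are i.i.d., and $(X_v)$ is a shift-equivariant function of them. A superscript $(u)$ will indicate that $\xi_u$ has been resampled.

We use the following theorem \cite[Proposition 2 and Theorem 1]{EVW}. If such a field is square-integrable and $\sum_u\|X_0-X_0^{(u)}\|_2<\infty$, then $\Sigma^*:=\sum_v\Cov(X_0,X_v)$ converges absolutely. For finite sets $\mathcal V$ with $\#\mathcal V\to\infty$ and $\#\partial\mathcal V/\#\mathcal V\to0$, the sum $\sum_{v\in\mathcal V}X_v$ has variance $(\Sigma^*+o(1))\#\mathcal V$, and it is asymptotically normal if $\Sigma^*>0$.

Take $t=n$ and $\mathcal V:=\{v\ge0:v_1+v_2\le L\}$, so that $\#\mathcal V\sim L^2/2$.

\begin{lemma}
The summability condition holds, and $R_n(f)-\sum_{v\in\mathcal V}X_v$ has variance $O(L)$.
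\end{lemma}

\begin{proof}
For $v\ge0$ define $X_v^\circ$ like $X_v$, using $K^\circ$ and only times $s\le t$. No record occurs in $Q_v$ after the first arrival in $Q_{v+(1,1)}$. So $|X_v|$ and $|X^\circ_v|$ are at most a constant times a geometric variable, and have bounded moments.

For $\lambda\ge1$, consider the following conditions:
\begin{itemize}
\item $Q_0$ has no arrival before time $1/\lambda$;
\item $Q_{(1,1)}$ has an arrival before time $\lambda$;
\item both $(0,\lambda^2)\times(0,1/e)$ and $(0,1/e)\times(0,\lambda^2)$ have arrivals before time $1/\lambda$.
\end{itemize}
They all hold with probability $1-O(1/\lambda)$. When they do, every record in $Q_0$ occurs before time $\lambda$ and has its box inside $(0,\lambda^2)^2$. Then $X_0$ can be computed from $\eta$ on $(0,\lambda^2)^2\times(0,\lambda)$, which also determines whether the conditions hold.

With $\lambda=e^{\|u\|_\infty/10}$, this region meets $Q_u\times(0,\infty)$ in volume $O(\lambda^{-7})$. By scaling and H\"older's inequality,
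\[
\|X_v-X_v^{(u)}\|_2\le Ce^{-c\|u-v\|_\infty}.
\]
The same argument gives the same bound for $X_v^\circ$.

Let $Y_v:=X^\circ_v-X_v\one(v\in\mathcal V)$ for $v\ge0$. For $v\in\mathcal V$ put $\rho_v:=\min(v_1,v_2,L-v_1-v_2)$. The rescaled conditions with $\lambda=e^{\rho_v/2}$ force $Y_v=0$. For $v\notin\mathcal V$ put $\rho_v:=v_1+v_2-L$. Then $Q_v$ has an arrival by time $t$ with probability at most $e^{-\rho_v}$. In both cases $\|Y_v\|_4\le Ce^{-c\rho_v}$, so $\sum_v\|Y_v\|_4=O(L)$. The Efron--Stein and Young inequalities give
\[
\Var\sum_vY_v\le\sum_u\Bigl(\sum_v\|Y_v-Y_v^{(u)}\|_2\Bigr)^2
\le C\sum_u\Bigl(\sum_ve^{-c\|u-v\|_\infty}\|Y_v\|_2^{1/2}\Bigr)^2=O(L).
\]

Finally, $\sum_vX_v^\circ=R_{n'}(f)$, where $n'$ is Poisson$(n)$ and independent of the observations. As in Lemma \ref{L:depoi}, this differs from $R_n(f)$ with probability $O(n^{-1/3})$. The bounds above with $f=1$ give $\|R_{n'}\|_4=O(L^2)$, and $\P(n'\ge n)\,\E R_n^4\le\E R_{n'}^4$. So $\|R_n(f)-R_{n'}(f)\|_2\to0$.
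\end{proof}

\subsection{The variance calculation}
It remains to show that $\Sigma^*=\Sigma(f)$. For $s<u$ and bounded $g$ put
\[
\Gamma_g:=\E\bigl[f(K(x,\eta_s))\,g(K(y,\eta_u\cup\{x\}))\bigr]-\E f(K(x,\eta_s))\,\E g(K(y,\eta_u)).
\]
By the Mecke formula, stationarity and scaling,
\begin{equation}\label{Sstar}
\Sigma^*=\mu(f^2)+2\mathcal I(g)\big|_{g=f},\qquad
\mathcal I(g):=\int_0^\infty\!\!\int_1^\infty\!\!\int_{(0,\infty)^2}\Gamma_g\dd y\dd u\dd w,
\end{equation}
where $s=1$ and $|x|=w$, provided that the integral converges absolutely.

To check this, put $w':=u|y|$, $\rho:=\max_i|\ln(y_i/x_i)|$ and $\lambda:=e^{\rho/10}$. The measure of integration is Lebesgue measure in $w$, $w'$ and the $\ln(y_i/x_i)$. We always have $|\Gamma_g|\le Ce^{-(w+w')/2}$.

Suppose that $w,w'\in[\lambda^{-1/2},\lambda]$. Outside an event of probability at most $4e^{-\sqrt\lambda}$, the two factors in $\Gamma_g$ can be computed from the regions $\{z\prec\lambda x\}\times(0,1)$ and $\{z\prec\lambda y\}\times(0,u)$, respectively. These overlap in volume at most $\lambda^3e^{-\rho}$. The second does not contain $(x,1)$, since otherwise $w\le\lambda e^{-\rho}w'\le\lambda^{-8}$. Independence on disjoint regions gives $|\Gamma_g|\le Ce^{-c\rho}$. Combining the two bounds, $\iint|\Gamma_g|\dd w\dd w'\le Ce^{-c\rho}$, which is integrable.

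We compute $\mathcal I$ separately on centered functions and on constants. Let $\gamma$ be Euler's constant, and recall that
\begin{equation}\label{ein}
\int_0^w\frac{1-e^{-z}}z\dd z-\int_w^\infty\frac{e^{-z}}z\dd z=\ln w+\gamma,\qquad\E\ln W'=1-\gamma .
\end{equation}

\begin{lemma}\label{L:I}
If $\mu(g)=0$, then $2\mathcal I(g)=\beta(g)\,\E[f(\cK)(2-\Theta)]$. Also
\[
2\mathcal I(1)=\E\bigl[f(\cK)\bigl(\pi^2/3+1-(1-\Theta)^2\bigr)\bigr].
\]
\end{lemma}

\begin{proof}
For centered $g$, letting $Y\to\infty$ in Proposition \ref{P:pair} gives
\[
\int\Gamma_g\dd y=\beta(g)\Bigl[w\psi((u-1)w)-\frac1{2u}\Bigr]\E f(K_w).
\]
By \eqref{ein}, the bracket integrates over $u>1$ to $(1+\gamma+\ln w)/2$. The first claim follows from \eqref{joint}.

Now let $g=1$. A point $y$ that is free at time $1$ is still free at time $u$ with probability $e^{-(u-1)|y|}$. Integrating over $u$,
\[
\mathcal I(1)=\int_0^\infty\!\!\int\E\Bigl[f(K(x,\eta_1))\bigl\{\one(y\text{ is free in }\eta_1\cup\{x\})-e^{-|y|}\bigr\}\Bigr]\frac{\mathrm dy}{|y|}\dd w .
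\]
We split the $y$-integral into the four quadrants at $x$. Each contributes $\E f(\cK)$ with a weight inside the expectation. Put
\[
I_-(w):=\int_0^w\ln\frac wz\,\frac{1-e^{-z}}z\dd z,\qquad I_+(w):=\int_w^\infty\ln\frac zw\,\frac{e^{-z}}z\dd z .
\]
The quadrant $y\prec x$ gives the weight $I_-(W)$, and $y\succ x$ gives $-I_+(W)$. The other two quadrants contribute equally, by symmetry, so consider $y_1<x_1$, $y_2>x_2$. Its part with $y_2<B_2$ is free and gives $I_-(W')-I_-(W)$.

For $y_2>B_2$ put $v=y_1/x_1$ and $z=x_1y_2$. The point $y$ is free if the point at height $B_2$ lies to its right and $(0,y_1)\times(B_2,y_2)$ is empty. By \eqref{poisson}, this event is independent of $K(x,\eta_1)$ given $B_2$. So this part gives
\[
\int_0^1\!\!\int_{W'}^\infty\bigl[(1-v)e^{-v(z-W')}-e^{-vz}\bigr]\frac{\mathrm dz\dd v}{zv}.
\]
The bracket is at most $v(1+W')e^{-v(z-W')}$ in absolute value, so this is an integrable function of $W'$ alone.

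The total weight is therefore $-I_-(W)-I_+(W)$ plus a function of $W'$. By \eqref{ein}, $I_-(w)+I_+(w)$ equals $\frac12(\ln w+\gamma)^2$ up to an additive constant. Averaging over $W'$ with \eqref{joint}, we obtain
\[
\mathcal I(1)=\E\bigl[f(\cK)\bigl(c_0-\tfrac12(1-\Theta)^2\bigr)\bigr]
\]
for a constant $c_0$ that does not depend on $f$.

To find $c_0$, take $f=1$. Both $\E I_-(W)$ and $\E I_+(W)$ equal $\int_0^1\ln(1/v)/(1+v)\dd v$, so they cancel. In the upper left quadrant write $y=(vx_1,zx_2)$. Given that $x$ is free, $y$ is free with probability $e^{-wv(z-1)}$. This quadrant thus contributes
\[
\int_0^1\!\!\int_1^\infty\Bigl[\frac1{1+v(z-1)}-\frac1{1+vz}\Bigr]\frac{\mathrm dz\dd v}{zv}
=\int_0^1\Bigl[\frac{\ln(1/v)}{1-v}-\frac{\ln(1+v)}v\Bigr]\dd v=\frac{\pi^2}{12}.
\]
Hence $c_0-\frac12=\pi^2/6$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:clt}]
(a) Given $\cK=k$, the variable $\Theta$ is Gamma with shape $k+1$ and rate $2$. So
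\[
\E(2-\Theta\mid\cK=k)=1-\frac{k-1}2,\qquad\E((1-\Theta)^2\mid\cK=k)=k+\frac{\omega(k)}4 .
\]
Write $f=[f-\mu(f)]+\mu(f)$, and note that $\beta$ vanishes on constants. By \eqref{Sstar} and Lemma \ref{L:I},
\[
\Sigma^*=\mu(f^2)+\beta(f)\Bigl[\mu(f)-\frac{\beta(f)}2\Bigr]+\mu(f)\Bigl[\frac{\pi^2}3\mu(f)-\beta(f)-\frac{\mu(\omega f)}4\Bigr]=\Sigma(f).
\]

(b) Take $f=\one(\cdot=k)-\mu_k$, and let $t=n$ and $T$ be as in Section \ref{S:rectime}. Then $L\sim\sqrt{2m}$, and $\widetilde R_{m,k}-m\mu_k$ is the sum of $f$ over the records set by time $te^T$. Since $\mu(f)=0$, Proposition \ref{P:rates} and Doob's inequality show that the sum up to time $te^s$ varies by only $O_\P(\sqrt L)$ over $|s|\le A$. As $T$ is tight,
\[
\widetilde R_{m,k}-m\mu_k=R_n(f)+o_\P(\sqrt m).
\]
By \cite[Lemma 4.4]{F2}, $\E R_n(f)=-\frac12(k-1)\mu_kL+O(1)$. For centered functions \eqref{Sigma} reduces to $\mu(f^2)-\frac12\beta(f)^2$. The result now follows from (a).
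\end{proof}

As a check, $f=1$ gives $\Var R_n\sim(\frac12+\frac{\pi^2}6)(\ln n)^2$. This agrees with the variance found in \cite{BCHL} for the number of minima of $n$ points in three dimensions, which has the same law as $R_n$. (In \cite[Lemma 4.6]{F2} the $\frac12$ is printed as $\gamma^2$.)

\section{A conjecture}

Theorem \ref{T:main} determines $\Delta(n,\ell)$ up to constant factors. We have not identified its limit in the critical window.

\begin{conj}
If $n\to\infty$ and $\eps\to x\in(0,\infty)$, then $\Delta(n,\ell)$ converges to a number in $(0,1)$ that depends only on $d$ and $x$.
\end{conj}

\end{document}
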